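# Sharp enumeration of time-limited signals with a common nonlinear Fourier coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $b$-modulation method of optical transmission, data are carried by a band-limited scattering coefficient $b(k)$, and the signal has a prescribed duration $L$. Shepelsky, Vasylchenkova, Prilepsky and Karpenko showed that infinitely many time-limited signals, differing in their solitons, share one such $b$. We determine how many of them can have energy at most $E$. The largest possible number is asymptotic to $\exp(LE/2-1)$. For a fixed $b$, we give necessary and sufficient integral criteria for how fast this number can grow and, in the generic case of simple zeros, for how slowly. As a consequence, embedded solitons carry at most $L/2$ nats per unit energy, and this rate is approached by keying the frequency of a single soliton.

## I. Introduction

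The standard model for a light envelope in a lossless fibre with anomalous dispersion is the nonlinear Schrödinger equation
$$iq_z+q_{tt}+2|q|^2q=0 .$$
It is linearised by the nonlinear Fourier transform (NFT) [1], [2], which assigns two kinds of data to a pulse:

(i) scattering coefficients $a(k)$ and $b(k)$, which describe the radiation;

(ii) eigenvalues, i.e. zeros of $a$ in the upper half-plane $\mathbb C_+$, which together with their norming constants describe the solitons.

Wahls [3] proposed placing the information on a band-limited $b$, because the soliton-free pulse then has finite duration. The method was developed in [4], and time-limited signals with eigenvalues were studied in [5].

The closest work to ours is that of Shepelsky, Vasylchenkova, Prilepsky and Karpenko [6]. Assuming that $|b|<1$ on $\mathbb R$ and that eigenvalues are simple, they parametrised the time-limited signals with a given $b$ by finite sets of zeros of $1-b(k)\overline{b(\bar k)}$ in $\mathbb C_+$. They proved that there are infinitely many such signals, and noted that the solitons can be used for on-off keying. Their theorem does not say how many of these signals a transmitter of limited energy can produce.

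Similar discrete ambiguities occur for the Schrödinger equation [7], in pulse design for magnetic resonance [8], and in quantum signal processing [9]. For the self-adjoint Dirac operator, which has no solitons, resonance estimates and a characterisation of compactly supported potentials are given in [10], [11]. We know of no published estimate for the growth of the number of signals with their energy.

In this paper we replace "infinitely many" by sharp counts, stated in Theorem II.5. Section II contains the general bounds. Section III constructs coefficients that attain them, and Section IV discusses the consequences for transmission.

## II. Derivation of the bounds on the number of signals

### A. Direct problem for a time-limited signal of finite energy

A *signal* is a function $q\in L^2(\mathbb R)$ that vanishes for $|t|>L/2$. Its energy is $E(q)=\int|q|^2dt$. Consider the Zakharov–Shabat system
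$$\varphi_t+ik\sigma_3\varphi=Q\varphi,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\quad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\tag{1}$$
Let $\Phi$ and $\Psi$ be the matrix solutions equal to $e^{-ikt\sigma_3}$ for $t<-L/2$ and for $t>L/2$, respectively. They are entire in $k$ and have determinant 1. With $f^*(k)=\overline{f(\bar k)}$, the scattering coefficients are defined by
$$\Phi=\Psi\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix},\qquad aa^*+bb^*=1 .$$

By [6, Sec. II-A],
$$a(k)=1+\int_0^{2L}\alpha(\tau)e^{ik\tau}d\tau,\qquad b(k)=\int_{-L}^{L}\beta(\tau)e^{ik\tau}d\tau,\tag{2}$$
with integrable $\alpha$ and $\beta$. In particular, $a\to1$ at infinity in $\overline{\mathbb C}_+$, so $a$ has finitely many zeros there. The integral representations of $\Phi$ and $\Psi$ given in [6] also yield, as $k\to\infty$,
$$(\Phi^{(1)},\Psi^{(2)})e^{ikt\sigma_3}\to I\ \text{ in }\overline{\mathbb C}_+,\qquad(\Psi^{(1)},\Phi^{(2)})e^{ikt\sigma_3}\to I\ \text{ in }\overline{\mathbb C}_- .\tag{3}$$
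Superscripts denote columns. We need the usual trace formulas for rough signals.

**Lemma II.1.** *For every signal, $\alpha$ is bounded and*
$$\int_{\mathbb R}(1-\operatorname{Re}a)\,dk=\frac\pi2E(q),\qquad E(q)=E_0(b)+4\sum\operatorname{Im}k_j .\tag{4}$$
*Here $E_0(b)=-\frac1\pi\int_{\mathbb R}\log(1-|b|^2)\,dk$, and the sum runs over the zeros of $a$ in $\mathbb C_+$, with multiplicity.*

*Proof.* Put $E=E(q)$. Iterating (1) gives
$$a=1+\sum_{n\ge1}(-1)^n\int_{t_1<\dots<t_{2n}}\prod_{l=1}^n q(t_{2l})\bar q(t_{2l-1})e^{2ik(t_{2l}-t_{2l-1})}\,dt .$$
The first term contributes $-\frac12\int q(t+\tau/2)\bar q(t)\,dt$ to $\alpha(\tau)$. Dropping the ordering between different pairs and using the Cauchy–Schwarz inequality, we bound the $n$-th contribution by $(E/2)^n\tau^{n-1}/(n-1)!$. Hence $\alpha$ is bounded and $\alpha(0+)=-E/2$, so $y(1-a(iy))\to E/2$ as $y\to\infty$.

The function $1-\operatorname{Re}a\ge0$ is the Poisson integral of its boundary values. Also, $a$ is an outer function times a finite Blaschke product, because it is analytic across $\mathbb R$ and tends to 1. Evaluate the resulting representations of $1-\operatorname{Re}a$ and $\log|a|$ at $iy$, multiply by $y$, and let $y\to\infty$. Monotone convergence gives (4). ∎

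It follows from (4) that $b\in L^2(\mathbb R)$.

### B. Inverse problem and the counting function

**Definition II.2.** A function $b$ is *admissible* if it has the form (2) with $\beta\in L^2(-L,L)$ and $|b|\le1$ on $\mathbb R$. Let $\mathcal F_b$ be the set of signals with coefficient $b$, and put
$$\mathcal N_b(E)=\#\{q\in\mathcal F_b:\ E(q)\le E\}.$$

**Notation II.3.** We write $G=1-bb^*$.

To count all signals, we first remove the genericity assumptions from the parametrisation in [6]. This step uses standard tools.

**Proposition II.4.** *Let $b$ be admissible. Then $\mathcal F_b$ contains exactly one signal without eigenvalues. Assigning to a signal its eigenvalues is a bijection from $\mathcal F_b$ onto the finite sub-multisets of the zeros of $G$ in $\mathbb C_+$.*

*Proof that $\mathcal F_b$ is not empty.* The function $G$ has finitely many real zeros, each of finite order, so $E_0(b)<\infty$. Take a Schwartz function $\omega$ of exponential type at most $L$ with $|\omega|\le\omega(0)=1$ on $\mathbb R$. For $n\ge2$ put
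$$b_n(k)=(1-1/n)\,b\big((1-1/n)k\big)\,\omega(k/n).$$
These are admissible Schwartz functions with $|b_n|<1$ on $\mathbb R$ and $E_0(b_n)\le2E_0(b)$.

By [2, Part I, Ch. II], each $b_n$ is the coefficient of a Schwartz potential $q_n$ without eigenvalues. By the main theorem of [6], $q_n$ vanishes for $|t|>L/2$. By (4), a subsequence converges weakly in $L^2$ to a signal $q$. For fixed $k$, the solutions $\Phi_n$ are bounded in $H^1(-L/2,L/2)$, so a further subsequence converges uniformly. Passing to the limit in the integral form of (1) shows that $q\in\mathcal F_b$. ∎

*Proof that any non-real zero of $a$ can be reflected.* Let $a(\bar\kappa)=0$ with $\kappa\notin\mathbb R$. Let $\Pi(t)$ be the orthogonal projector onto $\Phi^{(2)}(t,\kappa)$. The classical Darboux matrix
$$\Gamma=I-\Pi+\frac{k-\kappa}{k-\bar\kappa}\,\Pi$$
maps solutions of (1) to solutions with potential $Q+2\operatorname{Im}\kappa\,[\sigma_3,\Pi]$.

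Since $a^*(\kappa)=0$, we have $\Pi=\operatorname{diag}(0,1)$ for $t<-L/2$ and $\Pi=\operatorname{diag}(1,0)$ for $t>L/2$. Thus the new potential is again a signal, and its first Jost solution is $\Gamma\Phi^{(1)}$. Its coefficients are $a(k)(k-\kappa)/(k-\bar\kappa)$ and the same $b$. ∎

*Proof that $(a,b)$ determines $q$.* Suppose that $q$ and $\tilde q$ have the same coefficients. Then $\Phi\tilde\Phi^{-1}=\Psi\tilde\Psi^{-1}$. This matrix is entire in $k$ and tends to $I$ by (3). By Liouville's theorem $\Phi=\tilde\Phi$, so $q=\tilde q$. ∎

To finish the proof of the proposition, reflect all eigenvalues of some member of $\mathcal F_b$. This gives a signal whose coefficient $a_0$ has no zeros in $\mathbb C_+$, and $G=a_0a_0^*$. Any other member has the same outer factor, so
$$a=a_0\prod\frac{k-k_j}{k-\bar k_j}.$$
As $a$ is entire, the $k_j$ form a sub-multiset of the zeros of $a_0^*$ in $\mathbb C_+$, which are the zeros of $G$ there. Successive reflections realise every such finite sub-multiset, and the signal obtained is unique.

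We can now state the main result.

**Theorem II.5.**

1. *For every admissible $b$ and every $E$ we have $\mathcal N_b(E)\le e^{LE/2}$. As $E\to\infty$,*
$$\max_b\ \mathcal N_b(E)=(1+o(1))\,e^{LE/2-1}.$$
2. *Let $\varepsilon(E)>0$ be non-increasing. An admissible $b$ with $\mathcal N_b(E)\ge\varepsilon(E)e^{LE/2}$ for all large $E$ exists if and only if*
$$\int^\infty\varepsilon(E)\,dE<\infty .$$
3. *Let $S(E)>0$ be non-decreasing. Consider admissible $b\not\equiv0$ for which the zeros of $G$ in $\mathbb C_+$ are simple. Such a $b$ with $\log\mathcal N_b(E)\le S(E)$ for all large $E$ exists if and only if*
$$\int^\infty\frac{dE}{S(E)^2}<\infty .$$

The scaling $q(t)\mapsto\lambda q(\lambda t)$ preserves $LE$. We therefore **take $L=\pi$** until the end of Section III, and put
$$\mathcal E=\frac{\pi E}2,\qquad \mathcal E_0=\frac\pi2E_0(b)=-\frac12\int_{\mathbb R}\log G,\qquad N_b(\mathcal E)=\mathcal N_b(E).$$

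Let $\bar k_1,\bar k_2,\dots$ be all the zeros of $a_0$, including real ones, repeated according to multiplicity. Define
$$s_j=2\pi\operatorname{Im}k_j\ge0,\qquad w_j=e^{-s_j},\qquad s_J=\sum_{j\in J}s_j .$$
By Proposition II.4 and (4), distinct members of $\mathcal F_b$ correspond to distinct finite index sets $J$, and
$$\mathcal E(q)=\mathcal E_0+s_J.\tag{5}$$
If the zeros of $G$ in $\mathbb C_+$ are simple, every finite set of indices with $s_j>0$ occurs.

### C. Location of the available eigenvalues

The first lemma limits the number of zeros at each height. Its proof uses the generalised Schur form of a matrix pencil [12].

**Lemma II.6.** $\displaystyle d:=\mathcal E_0-\sum_j\log(1+w_j)\ge0.$

*Proof.* Let $\alpha$ correspond to $a_0$ in (2). On $L^2(0,2\pi)$ define
$$Kf(t)=\int_0^t\alpha(t-\tau)f(\tau)\,d\tau,\qquad T_0=I+K,\qquad T_1f(t)=\int_t^{2\pi}\alpha(t-\tau+2\pi)f(\tau)\,d\tau .$$
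For a function $f$ on $\mathbb R$, let $Rf=f(\cdot-2\pi)$. Then
$$f+\alpha*f=T_0f+T_1Rf\quad\text{on }(0,2\pi).\tag{6}$$
For $f=e^{-ikt}$ this reads $(T_0+e^{2\pi ik}T_1)f=a_0(k)f$. The exponentials with $e^{2\pi ik}=\lambda$ form an orthogonal basis when $|\lambda|=1$. Hence
$$\|T_0+\lambda T_1\|\le1\qquad(|\lambda|=1),\tag{7}$$
and averaging over $\lambda$ gives $\|T_0\|\le1$.

The operator $-(K+K^*)$ is the compression to $(0,2\pi)$ of the non-negative Fourier multiplier $2(1-\operatorname{Re}a_0)$. By (4), it has trace $2\mathcal E_0$. Since $K$ is a Hilbert–Schmidt Volterra operator, $\det_2(I+K)=1$. We use the identity [13, Ch. 9]
$$\det{}_2\big((I+K^*)(I+K)\big)=|\det{}_2(I+K)|^2e^{-\operatorname{tr}K^*K}.$$
It gives
$$\det(T_0^*T_0)=e^{\operatorname{tr}(K+K^*)}=e^{-2\mathcal E_0}.\tag{8}$$

Take $m$ of the zeros $\bar k_j$. Let $\mathcal V$ be the $m$-dimensional space spanned by the corresponding functions $t^pe^{-i\bar k_jt}$, with $p$ less than the chosen multiplicity. It is invariant under $R$, and (6) gives $T_1=-T_0R^{-1}$ on $\mathcal V$. The eigenvalues $\rho_j$ of $R^{-1}$ on $\mathcal V$ have moduli $w_j$.

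Choose a basis $f_1,\dots,f_m$ of $\mathcal V$, orthonormal in $L^2(0,2\pi)$, in which $R^{-1}$ is upper triangular. Let $g_j$ be the Gram–Schmidt orthonormalisation of $T_0f_j$, and put $r_j=\langle T_0f_j,g_j\rangle>0$. Triangularity gives $\langle T_1f_j,g_j\rangle=-\rho_jr_j$. Choosing $\lambda$ in (7) separately for each $j$, we obtain $r_j(1+w_j)\le1$.

Now $\prod r_j^2$ is the determinant of the compression of $T_0^*T_0$ to $\mathcal V$. Since $0\le T_0^*T_0\le I$, the min-max principle shows that it is at least $\det(T_0^*T_0)$. By (8), $\prod_{j\le m}(1+w_j)\le e^{\mathcal E_0}$, and $m$ is arbitrary. ∎

**Corollary II.7.** $\displaystyle\sum_{q\in\mathcal F_b}e^{-\mathcal E(q)}\le1.$

Indeed, by (5) the sum is at most $e^{-\mathcal E_0}\prod(1+w_j)=e^{-d}$.

The constant $1/e$ in Theorem II.5 requires a second estimate, which rules out many zeros close to the real axis. Moving zeros onto the boundary is a device going back to Schur (see [14]). Related bounds for polynomials with boundary zeros are in [15].

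**Lemma II.8.** *Let $n=\#\{j:s_j\le1\}$ and $V=\sum_jw_j\min(s_j,1)^2$. Then*
$$d+V\ge\frac{\log(1+n)}{200\pi^2}.$$

*Proof.* By Lemma II.6, $n$ and $V$ are finite. We may assume $n\ge1$, and we label these $n$ zeros first. Since $\log(1+e^{-s})\le\log2-s/2+s^2/8$, we have
$$d+V\ge\Delta:=\mathcal E_0+\frac12\sum_{j\le n}s_j-n\log2 .$$
We bound $\Delta$ from below in three steps.

*Step 1: spreading the zeros.* For real $x_1,\dots,x_n$ put
$$F(k)=G(k)\prod_{j\le n}\frac{(k-x_j)^2}{(k-k_j)(k-\bar k_j)} .$$
This is an entire function of exponential type at most $2\pi$. On $\mathbb R$ it is non-negative and tends to 1 at $\pm\infty$.

Consider the tuples $(x_j)$ for which $F\le1$ on $\mathbb R$. This set is closed and contains $x_j=\operatorname{Re}k_j$. It is also bounded: the condition bounds the monic polynomial $\prod(x-x_j)$ on $[0,1]$, and hence bounds its roots. Choose a tuple $x_1\le\dots\le x_n$ in this set that maximises $\sum x_j^2$.

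Then $F$ attains the value 1 on every interval $[x_j,x_{j+1}]$. Otherwise we could replace these two points by $x_j-\delta$ and $x_{j+1}+\delta$. Outside the enlarged interval $F$ would not increase, and inside it $F$ would stay below 1 for small $\delta$. But $\sum x_j^2$ would increase.

Put $h=-\frac12\log F\ge0$. Since $\int_{-r}^r\log|(x-k_j)/(x-x_j)|\,dx\to s_j/2$ as $r\to\infty$, we have
$$\Delta=\int_{\mathbb R} h-n\log2 .$$

*Step 2: Bernstein's inequality with a remainder.* Write $F=\sin^2\theta$, with $0\le\theta\le\pi/2$ on $\mathbb R$. The function $v=|\operatorname{Im}\theta|$ is single-valued, continuous and subharmonic in $\mathbb C$. Indeed, $2v$ is the Green function of $\mathbb C\setminus[-1,1]$ with pole at infinity, evaluated at $1-2F$.

Put $B=1-F$. From $|B|=|\cos\theta|^2\ge\sinh^2v$ we get
$$e^v\le1+2|B|^{1/2}.\tag{9}$$
Also, $|B(x+iy)|\le e^{2\pi|y|}$, and $v=0$ on $\mathbb R$. By the Phragmén–Lindelöf principle, the superharmonic function $U=\pi y-v$ is non-negative in $\mathbb C_+$. At real points with $0<F<1$,
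$$\gamma(x):=\pi-|\theta'(x)|=\lim_{y\downarrow0}U(x+iy)/y\ge0 .$$
Thus $\theta$ is $\pi$-Lipschitz.

By Step 1, there are $2n$ non-overlapping intervals, two of them unbounded, along which $\theta$ passes between $0$ and $\pi/2$. Each contributes at least $\int_0^{\pi/2}(-\log\sin\theta)\,d\theta=\frac\pi2\log2$ to $\int h|\theta'|$. Therefore
$$\pi\Delta\ge\int_{\mathbb R} h\gamma .\tag{10}$$
The Lipschitz bound also shows that the intervals $I_j=[x_j-\frac12,x_j+\frac12]$ do not overlap. On $I_j$ we have $h\ge-\log|\sin\pi(x-x_j)|$, so $\int_{I_j}h\ge\log2$.

*Step 3: estimating the remainder.* Let $P_y(x)=y/(\pi(x^2+y^2))$ and $H(x+iy)=(P_y*h)(x)$. Define
$$\Omega=\{x\in\mathbb R:\ H(x+i)\ge1/100\}.$$
This set is compact and contains every $I_j$, because $H(x+i)\ge(\log2)/(2\pi)$ there. Hence $n\le|\Omega|\le100\int h$.

The function $e^{2\pi ik}B(k)$ is bounded and analytic in $\mathbb C_+$, and $0\le B\le2h$ on $\mathbb R$. So $|B(x+i)|\le2e^{2\pi}H(x+i)$. For $x\notin\Omega$, (9) now gives
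$$e^{-U(x+i)}\le e^{-\pi}+2\sqrt{2/100}<e^{-1}.$$
Since $U$ is non-negative and superharmonic, $U(x+2i)\ge(P_1*\mathbf 1_{\mathbb R\setminus\Omega})(x)$. By Riesz's rearrangement inequality [16, Ch. 3], the integral of the right side over $\Omega$ is smallest when $\Omega$ is an interval of the same measure. Thus
$$\int_\Omega U(x+2i)\,dx\ge\frac2\pi\int_0^{|\Omega|}\arctan\frac1x\,dx\ge\frac2\pi\log(1+n).\tag{11}$$

As $U$ vanishes on $\mathbb R$, its Riesz representation [17] has the form
$$U(z)=c\operatorname{Im}z+\int\mathsf g(z,\zeta)\,d\nu(\zeta),\qquad \mathsf g(z,\zeta)=\frac1{2\pi}\log\left|\frac{z-\bar\zeta}{z-\zeta}\right|,$$
with $c\ge0$ and $\nu\ge0$. Fatou's lemma gives $\gamma(x)\ge c+\int P_{\operatorname{Im}\zeta}(x-\operatorname{Re}\zeta)\,d\nu(\zeta)$. Hence
$$\int h\gamma\ge c\int h+\int H\,d\nu .$$

Let $W(\zeta)=\int_\Omega\mathsf g(x+2i,\zeta)\,dx$. This function is continuous, is harmonic off $\Omega+2i$, and vanishes on $\mathbb R$ and at infinity. Extending the integral to $\mathbb R$ gives $W\le\min(2,\operatorname{Im}\zeta)\le2$. On $\Omega+2i$ we have $H\ge1/200$, because $P_2\ge P_1/2$. By the maximum principle, $W\le400H$ throughout $\mathbb C_+$. Consequently,
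$$\int_\Omega U(x+2i)\,dx=2c|\Omega|+\int W\,d\nu\le400\int h\gamma .$$
Together with (10) and (11), this proves the lemma. ∎

### D. Proofs of the general bounds

*Proof of the upper bounds in items 1 and 2.* Corollary II.7 gives $N_b(\mathcal E)\le e^{\mathcal E}$. It also gives
$$\int_0^\infty e^{-\mathcal E}N_b(\mathcal E)\,d\mathcal E=\sum_{q\in\mathcal F_b}e^{-\mathcal E(q)}\le1,$$
which proves the necessity in item 2.

For the sharp bound in item 1, form a random set $J$ by including each index $j$ independently with probability $w_j/(1+w_j)$. This set is almost surely finite, and each finite $J$ has probability $e^{-s_J}/\prod(1+w_j)$. Put $X=s_J$, $u=\mathcal E-\mathcal E_0$ and $\psi(x)=e^{-x}\mathbf 1_{x\ge0}$. By (5),
$$e^{-\mathcal E}N_b(\mathcal E)\le e^{-d}\,\mathbb E\,\psi(u-X).\tag{12}$$
Take any sequence of pairs $(b,\mathcal E)$ with $\mathcal E\to\infty$ along which the left side has a positive limit. We show that this limit is at most $1/e$.

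*Step 1: $u$ tends to infinity.* By (12), $d$ is bounded along the sequence.

Write $\mathcal Q(Y,\lambda)=\sup_x\mathbb P(x\le Y\le x+\lambda)$. The Kolmogorov–Rogozin inequality [18, Ch. 2] states that, for independent $Y_j$ and $0<\lambda_j\le1$,
$$\mathcal Q\Big(\sum Y_j,1\Big)\le C\Big(\sum\lambda_j^2\big(1-\mathcal Q(Y_j,\lambda_j)\big)\Big)^{-1/2}$$
with an absolute constant $C$. It extends to infinite sums, since adding an independent term cannot increase $\mathcal Q$.

Apply it to $Y_j=s_j\mathbf 1_{j\in J}$, for $s_j>0$, with $\lambda_j=\frac12\min(s_j,1)$. Here $1-\mathcal Q(Y_j,\lambda_j)\ge w_j/2$. Summing over unit intervals gives $\mathbb E\,\psi(u-X)\le C'V^{-1/2}$, so $V$ is bounded as well.

By Lemma II.8, $n$ is then bounded. So are $\mu:=\sum w_j\le n+V$ and $\mathcal E_0\le d+\mu$. Therefore $u\to\infty$.

*Step 2: a chain argument.* Fix $\Lambda>1$. Split $X=X'+X''$ according to whether $s_j\le\Lambda$ or $s_j>\Lambda$. There are at most $\mu e^\Lambda$ indices of the first kind, so $X'\le\Lambda\mu e^\Lambda$. Conditioning on $X'$, we obtain, far enough along the sequence,
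$$\mathbb E\,\psi(u-X)\le e^{-\Lambda}+\sup_{x>\Lambda}\mathbb P(x-\Lambda<X''\le x).\tag{13}$$

Let $\mu''=\sum_{s_j>\Lambda}w_j$ and $Z''=\prod_{s_j>\Lambda}(1+w_j)$. If $\mu''=0$, the last term of (13) vanishes. Otherwise, consider the random walk whose steps are the numbers $s_j>\Lambda$, chosen independently with probabilities $w_j/\mu''$. Let $p_m$ be the probability that it lies in $(x-\Lambda,x]$ after $m$ steps.

As in Lubell's proof of Sperner's theorem [19], the walk meets this interval at most once. Hence $p_0=0$ and $\sum p_m\le1$. Each set of $m$ indices arises from $m!$ sequences of steps, so
$$\mathbb P(x-\Lambda<X''\le x)\le\frac1{Z''}\sum_{m\ge1}\frac{(\mu'')^m}{m!}\,p_m\le\frac1{Z''}\max_{m\ge1}\frac{(\mu'')^m}{m!}.$$

For $m\ge1$ we have $e^{-\mu''}(\mu'')^m/m!\le e^{-m}m^m/m!\le1/e$. Moreover, $\log Z''\ge\mu''(1-e^{-\Lambda})$. The right side of (13) is thus at most $e^{-\Lambda}+\exp(-1+\mu e^{-\Lambda})$. Since $\mu$ is bounded, letting $\Lambda\to\infty$ completes the proof. ∎

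*Proof of the necessity in item 3.* The function $G$ is non-constant, has exponential type, and is bounded on $\mathbb R$. Its type is therefore positive. By the Cartwright–Levinson theorem [20, Lect. 16–17], its zeros have positive linear density and satisfy $\sum|\operatorname{Im}(1/k_j)|<\infty$.

The zeros are symmetric about $\mathbb R$, and only finitely many are real. Relabel those in $\mathbb C_+$ by increasing modulus. Then $|k_j|\asymp j$, and hence $\sum s_j/j^2<\infty$.

Put $\mathcal E_m=\mathcal E_0+s_1+\dots+s_m$, which tends to infinity by Lemma II.6. The subsets of the first $m$ zeros give $N_b(\mathcal E_m)\ge2^m$. Thus
$$\int_{\mathcal E_1}^\infty\frac{d\mathcal E}{\log^2N_b(\mathcal E)}\le\sum_{m\ge1}\frac{s_{m+1}}{(m\log2)^2}<\infty .$$
The same integral with $S$ in place of $\log N_b$ then converges at infinity. ∎

## III. Generation of coefficients that attain the bounds

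The building block is a weak, wide-band coefficient whose available eigenvalues lie at almost equal heights.

Fix $0<\delta<1/2$. Choose a real Schwartz function $\chi$ of finite exponential type $r$ such that
$$\chi>1\ \text{ on }[-\tfrac12,\tfrac12],\qquad \int_{\mathbb R}\chi^2<1+\delta .$$
To obtain one, slightly widen and raise the indicator of $[-\frac12,\frac12]$, and convolve it with a narrow band-limited Schwartz probability density. For $s>0$ and $M\ge s^2$, define
$$b_{s,M}(k)=2e^{-s/2}\chi(k/M)\cos\ell k,\qquad\ell=\pi-r/M .$$

**Lemma III.1.** *For all sufficiently large $s$, uniformly in $M\ge s^2$, the function $b=b_{s,M}$ is admissible and $\mathcal E_0\le(1+\delta)Me^{-s}$. Moreover, $G$ has at least $(1-\delta)M$ simple zeros with $0<2\pi\operatorname{Im}k<s$.*

*Proof.* The type of $b$ is at most $\pi$, and $\sup_{\mathbb R}|b|=O(e^{-s/2})$. The Fourier transform of $\chi(\cdot/M)^2$ vanishes at $\pm2\ell$, so $\int b^2=2Me^{-s}\int\chi^2$. Since $\mathcal E_0=(1+o(1))\frac12\int b^2$, the energy bound follows.

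For each integer $m$ with $|\pi m/\ell|\le M/2$, put
$$x_m=\frac{\pi m}\ell,\qquad y_m=\frac1\ell\Big(\frac s2-\log\chi(x_m/M)\Big).$$
There are $M-O(1)$ such integers. Direct substitution gives
$$(-1)^mb(x_m+iy_m+z)=\frac{\chi((x_m+iy_m+z)/M)}{\chi(x_m/M)}\Big(e^{-i\ell z}+e^{-2\ell y_m}e^{i\ell z}\Big).$$
As $s\to\infty$, we have $y_m\to\infty$ and $y_m/M\to0$. The right side therefore tends to $e^{-i\pi z}$, uniformly in $m$ and in $|z|\le1/2$.

By Rouché's theorem, $G=1-b^2$ has a simple zero at $x_m+iy_m+o(1)$. These zeros are distinct, and each satisfies
$$2\pi\operatorname{Im}k=s-2\log\chi(x_m/M)+o(1)<s.\qquad∎$$

*Proof of the lower bound in item 1.* Take $s=\mathcal E-1-\delta$ and $M=e^s$. By (5), each zero in Lemma III.1 gives a one-soliton signal of normalised energy less than $\mathcal E$. Hence
$$N_b(\mathcal E)\ge(1-\delta)e^{\mathcal E-1-\delta}$$
for all large $\mathcal E$. As $\delta$ is arbitrary, item 1 is proved. ∎

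*Proof of the sufficiency in item 2.* Regard $\varepsilon$ as a function of $\mathcal E$. Since $\sum\varepsilon(n)<\infty$, there is a summable sequence $\mu_n\ge n^{-2}$ with $\mu_n/\varepsilon(n)\to\infty$. For $n\ge n_0$, let $b_n$ be the block with $s=n$ and $M=\mu_ne^n$. Then $\|b_n\|_2^2=O(\mu_n)$. Take $n_0$ so large that Lemma III.1 applies and $\sum\sup_{\mathbb R}|b_n|<1/2$. Put
$$b(k)=\sum_{n\ge n_0}b_n(k-\xi_n),$$
with real shifts $\xi_n$ to be chosen. The series converges locally uniformly, and $|b(k)|\le\frac12e^{\pi|\operatorname{Im}k|}$.

Surround the zeros given by Lemma III.1 for $b_n$ by disjoint small discs in the strip $0<2\pi\operatorname{Im}k<n$. By Rouché's theorem, there is $\eta_n>0$ such that each disc retains a zero of $1-b_n^2$ whenever $b_n$ is perturbed by less than $\eta_n$ on these discs.

Each block tends to zero at infinity in horizontal strips. We can therefore choose $\xi_n$ successively so large that:

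(i) the sum of the earlier blocks has modulus below $\eta_n/2$ on the shifted discs of block $n$;

(ii) block $n$ has modulus below $2^{-n}\eta_l$ on the shifted discs of each earlier block $l$;

(iii) the $L^2$ inner product of block $n$ with the sum of the earlier blocks has modulus below $2^{-n}$.

By (iii) and Fatou's lemma, $b\in L^2(\mathbb R)$, so $b$ is admissible by the Paley–Wiener theorem. By (i) and (ii), $G=1-b^2$ has at least $\mu_ne^n/2$ distinct zeros with $0<s_j<n$. For $\mathcal E_0+n\le\mathcal E<\mathcal E_0+n+1$ and large $n$, it follows that
$$N_b(\mathcal E)\ge\tfrac12\mu_ne^{\mathcal E-\mathcal E_0-1}\ge\varepsilon(n)e^{\mathcal E}\ge\varepsilon(\mathcal E)e^{\mathcal E}.\qquad∎$$

For item 3 we use a consequence of (5), valid for every $\sigma>0$:
$$\log N_b(\mathcal E)\le\frac{\mathcal E}\sigma+\sum_je^{-s_j/\sigma}.\tag{14}$$
It follows by bounding the indicator of $s_J\le\mathcal E$ by $e^{(\mathcal E-s_J)/\sigma}$ and summing over $J$.

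*Proof of the sufficiency in item 3.* Regard $S$ as a function of $\mathcal E$, and put $t_n=\inf\{\mathcal E\ge1:S(\mathcal E)\ge2^n\}$. The integral condition gives $\sum4^{-n}(t_{n+1}-t_n)<\infty$, and hence $\sum4^{-n}t_n<\infty$. For a positive integer $p$ to be fixed below, define
$$\sigma_n=\sum_{m=0}^n(3/2)^{n-m}\,2^{-m}t_{m+p}.$$
Then
$$\sigma_n\ge2^{-n}t_{n+p},\qquad\sigma_{n+1}\ge\tfrac32\sigma_n\ge1,\qquad\sum2^{-n}\sigma_n<\infty .$$

Following Ingham's construction [21], put $\ell_n=3\cdot2^{-n}$ and
$$b(k)=A\prod_{n\ge n_0}\Big(\frac{\sin\ell_nk}{\ell_nk}\Big)^{\lceil\sigma_n\rceil},\qquad0<A<\tfrac12,$$
where $n_0$ is so large that $\sum_{n\ge n_0}\ell_n\lceil\sigma_n\rceil\le\pi$. This $b$ is admissible. The product has countably many critical values, so we can choose $A$ for which all zeros of $G$ are simple.

For $n\ge n_0$ and $|k|\ge2^n$, the $n$-th factor supplies the bound $|b(k)|\le e^{\pi|\operatorname{Im}k|-\sigma_n}$. Hence every zero of $G$ with $s_j\le\sigma_n$ lies in $|k|<2^n$. Since $G(0)\ge3/4$ and $|G|\le2e^{2\pi|k|}$, Jensen's formula bounds the number of these zeros by $C_02^n$, with $C_0$ absolute.

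Applying (14) with $\sigma=\sigma_n$ gives
$$\log N_b(t_{n+p})\le2^n+C_02^n+C_0\sum_{l\ge0}2^{n+l+1}e^{-(3/2)^l}=C_12^n .$$
The constant $C_1$ is absolute, so we may fix $p$ with $2^{p-1}\ge C_1$. For large $m$ and $t_m<\mathcal E\le t_{m+1}$, we obtain $\log N_b(\mathcal E)\le2^m\le S(\mathcal E)$. This completes the proof of Theorem II.5. ∎

## IV. Consequences and limitations for transmission

We return to general $L$. Corollary II.7 becomes the Kraft-type inequality
$$\sum_{q\in\mathcal F_b}e^{-LE(q)/2}\le1 .$$
By Gibbs' inequality, the conditional entropy of any random signal given its $b$-coefficient is at most $\frac L2\mathbb E\,E(q)$ nats. The constant $L/2$ is best possible, as the uniform distribution on the one-soliton signals of Section III shows. Those signals have $|b|<1$ and a simple eigenvalue. Item 1 of Theorem II.5 therefore remains true within the generic class of [6].

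The carrier shape matters. Take the Nyquist waveform $b=A\sin(Lk)/(Lk)$, with $0<A<1$, which is used as an example in [6]. The zeros of $G$ are simple, because $b'$ has only real zeros. They satisfy $|\sin Lk_j|=L|k_j|/A$ and $|k_j|\asymp j$, so
$$2L\operatorname{Im}k_j=2\log j+O(1).$$
Counting one-soliton signals gives $\mathcal N_b(E)\ge ce^{LE/4}$ for large $E$, with some $c>0$. Inequality (14) applies with a convergent sum for every $\sigma<2$. Therefore
$$\log\mathcal N_b(E)\sim LE/4,$$
which is half the optimal rate. At the other extreme, item 3 shows that no $b\not\equiv0$ with simple zeros satisfies $\log\mathcal N_b(E)=O(\sqrt{E\log E})$.

These results count distinct signals and take no account of noise. The extremal coefficients also occupy a bandwidth exponential in $LE$. Thus $L/2$ nats per unit energy is a noiseless wide-band limit, not an achievable rate for a physical fibre. We do not determine the slowest possible growth when $G$ has multiple zeros.

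## V. Conclusion

The family of time-limited signals with a common $b$-coefficient, shown to be infinite in [6], has at most $(1+o(1))e^{LE/2-1}$ members of energy at most $E$, and this number is attained. For an individual coefficient, the fastest growth is governed by the convergence of $\int\varepsilon\,dE$. In the generic case, the slowest growth is governed by that of $\int S^{-2}dE$. It remains open how many of these signals can be distinguished under a bandwidth constraint and in the presence of noise.
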